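\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defint}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hl}{\mathcal{H}^{\mathrm{loc}}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
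\newcommand{\gi}{\mathfrak{i}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[Optimal regularity for locally homogeneous convergence]{Optimal regularity for the convergence of locally homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that locally homogeneous Riemannian spaces converge $s$-infinitesimally if and only if their geometric models converge in the pointed $\cC^{s+2}$-topology, as soon as $s$ exceeds the Singer invariant of the limit. The two convergences have the same rate. This answers a question of Pediconi. We also show that, at any given limit, the pointed H\"older topologies of order at least two either all coincide or are pairwise distinct. We decide which alternative holds for all three-dimensional spaces and for several classes in higher dimension.
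\end{abstract}

\maketitle

\section{Introduction}

Let $\Hl$ be the moduli space of locally homogeneous Riemannian $m$-manifolds up to equivariant local isometry. An element $\mu\in\Hl$ is given by a germ of a metric together with a transitive Lie algebra $\fg_\mu$ of Killing fields. Let $\Hl(1)$ be the subset where $|\sec|\le1$. By \cite{PedComp}, each $\mu\in\Hl(1)$ has a \emph{geometric model} $(\cB_\mu,\hat g_\mu)$, a normal ball of radius $\pi$ with the local geometry of $\mu$.

Building on work of Lauret \cite{Lau}, Pediconi \cite{Ped} compared two ways in which a sequence $(\mu_n)$ can approach $\mu$.
\begin{itemize}
\item Let $\rho^s(\mu)$ be the tuple $(\Rm,\n\Rm,\dots,\n^s\Rm)$ written in an orthonormal frame, and put
\[
d_s(\mu_n,\mu):=\min_{a\in\mathsf O(m)}|a\cdot\rho^s(\mu_n)-\rho^s(\mu)|.
\]
The convergence is \emph{$s$-infinitesimal} if $d_s(\mu_n,\mu)\to0$, and \emph{infinitesimal} if this holds for all $s$.
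\item For a real number $r=k+\alpha\geq 0$, with $k$ an integer and $0\le\alpha<1$, write $\cC^r:=\cC^{k,\alpha}$. We say that $\mu_n\to\mu$ \emph{in $\cC^r$} if the geometric models converge in the pointed $\cC^r$-topology.
\end{itemize}
Denote by $k(\mu)$ the Singer invariant of $\mu$ and by $\imath(m)$ its largest value in dimension $m$. For $s\ge\imath(m)+2$, it is proved in \cite[Thm A]{Ped} that $(s{+}1)$-infinitesimal convergence implies convergence in $\cC^{s+2,\alpha}$. Convergence in $\cC^{s+2}$ obviously implies $s$-infinitesimal convergence, and the converse is left open there. Our first result establishes this converse, in a wider range and with a linear estimate.

\begin{thmint}\label{A}
Let $\mu\in\Hl(1)$ and let $s\ge k(\mu)+1$ be an integer. A sequence $(\mu_n)\subset\Hl(1)$ converges $s$-infinitesimally to $\mu$ if and only if $\mu_n\to\mu$ in $\cC^{s+2}$. In this case, for every closed ball $K\subset\cB_\mu$ of radius less than $\pi$ about the origin there are $C>0$ and, for large $n$, pointed embeddings $\phi_n:K\to\cB_{\mu_n}$ such that
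\[
C^{-1}d_s(\mu_n,\mu)\le\|\phi_n^*\hat g_{\mu_n}-\hat g_\mu\|_{\cC^{s+2}(K)}\le C\,d_s(\mu_n,\mu).
\]
\end{thmint}

The hypothesis cannot be weakened to $s\ge k(\mu)$ (Example \ref{ex}). By Theorem \ref{C} and Corollary \ref{E} below, the conclusion cannot be improved to $\cC^{s+2,\alpha}$ for any $\alpha>0$ when $m\ge3$. If the limit is already known in a weak sense, then no restriction on $s$ is needed, and a single number decides the matter.

\begin{thmint}\label{B}
Let $s\ge0$ be an integer and suppose that $\mu_n\to\mu$ in $\cC^0$. Then $\mu_n\to\mu$ in $\cC^{s+2}$ if and only if
$\limsup_{n\to\infty}|\n^s\Ric(\mu_n)|\le|\n^s\Ric(\mu)|$.
\end{thmint}

The closest earlier argument is the proof of the Gap Theorem of B\"ohm, Lafuente and Simon \cite{BLS}, which gives $W^{2,p}$-convergence to a flat limit when $\Ric\to0$. Elliptic theory alone stops at such Sobolev spaces, because Schauder estimates fail at integer orders. To go further we use the classical fact that a map between harmonic charts has \emph{two} more derivatives than the metric (cf.\ \cite{DK,Tay}). This allows local isometries to carry an estimate for the top derivatives from one point to every other point.

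\smallskip
By \cite[Thm C]{Ped}, $s$-infinitesimal convergence is strictly weaker than $(s{+}1)$-infinitesimal convergence if $m\ge3$ and $s\geq\imath(m)+2$. The examples are perturbed Berger spheres times a flat factor, and they all converge to $S^2\times\R^{m-2}$. We characterize the limits at which such a loss of regularity is possible.

\begin{defint}
The \emph{frequency} $\lambda(\nu)$ of $\nu\in\Hl$ is the maximum of $|\n h|$ over all $\fg_\nu$-invariant symmetric $2$-tensors $h$ with $|h|=1$. We call $\mu$ \emph{resonant} if $\lambda$ is unbounded along some sequence converging infinitesimally to $\mu$.
\end{defint}

The frequency is computed from the Lie bracket by linear algebra, see \eqref{inv}. Resonance is invariant under scaling, so the curvature assumption in the next theorem is only a normalization.

\begin{thmint}\label{C}
Let $\mu\in\Hl$ satisfy $|\sec(\mu)|<1$.
\begin{itemize}
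\item[a)] If $\mu$ is not resonant, every sequence in $\Hl(1)$ converging to $\mu$ in $\cC^0$ converges in $\cC^\infty$.
\item[b)] If $\mu$ is resonant, then for every real $r\ge2$ there are two sequences in $\Hl(1)$ as follows. The first converges to $\mu$ in $\cC^r$, and no subsequence does so in $\cC^{r'}$ for any $r'>r$. The second converges to $\mu$ in $\cC^{r'}$ for all $r'<r$, and no subsequence does so in $\cC^r$.
\end{itemize}
In particular, for each $s\ge k(\mu)+1$, $s$-infinitesimal convergence to $\mu$ is strictly weaker than $(s{+}1)$-infinitesimal convergence to $\mu$ if and only if $\mu$ is resonant.
\end{thmint}

Resonance strongly restricts the geometry of the limit.

\begin{thmint}\label{D}
A resonant space carries, locally, an analytic closed $1$-form $\xi$ of unit length with the following properties: the local isometries preserving $\xi$ act transitively, and $\xi$ is preserved by a non-zero Killing field which has a zero.
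\end{thmint}

\begin{corint}\label{E}
The following statements hold up to local isometry and scaling.
\begin{itemize}
\item[a)] The resonant spaces of dimension at most three are exactly $\R^3$, $\R H^3$, $S^2\times\R$ and $\R H^2\times\R$.
\item[b)] A space is not resonant if its full isotropy algebra is trivial, or if it has $\Ric\ge0$ and no local Euclidean factor, or if it is a compact simply connected homogeneous manifold.
\item[c)] A symmetric space of non-compact type is resonant if its isometry algebra is not split. The product of a resonant space with any locally homogeneous space is resonant.
\end{itemize}
\end{corint}

We do not obtain a complete list of resonant spaces in dimension $m\ge4$. The proof of Theorem \ref{D} starts from the limit algebra of Killing fields considered by B\"ohm and Lafuente \cite[Sec 9]{BL}. For related results on collapsing metrics on a fixed compact homogeneous space, see \cite{PedDiv} and \cite[Thm B]{KP}.

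\smallskip
Section \ref{prel} fixes notation and reduces pointed convergence to convergence in one chart. Theorems \ref{A} and \ref{B} are proved in Section \ref{integer}, and Theorem \ref{C} in Section \ref{osc}. Section \ref{res} contains the proofs of Theorem \ref{D} and Corollary \ref{E}.

\section{Preliminaries on Killing fields and geometric models}\label{prel}

Throughout the paper, constants do not depend on $n$, and assertions about sequences are meant for large $n$. The letter $B$ denotes a Euclidean ball centered at $0$. A metric \emph{represents} $\mu$ if it is locally isometric to $\mu$.

\subsection{Killing generators and invariant tensors}

We refer to \cite[Sec 2--3]{Ped} and \cite{No,Si} for the following facts. Locally homogeneous metrics are real analytic. Fix a point $o$ and an orthonormal frame there. A Killing field $X$ is determined by its \emph{generator} $(X_o,-(\n X)_o)\in\R^m\oplus\so(m)$, and
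\begin{equation}\label{bracket}
[(v,A),(w,A')]=\big(Aw-A'v,\ [A,A']+\Rm(v,w)\big),
\end{equation}
where $\Rm(X,Y)=\n_{[X,Y]}-[\n_X,\n_Y]$. We give $\so(m)$ the inner product $-\Tr(AA')$. A transitive algebra of Killing fields with isotropy $\fh\subset\so(m)$ has the form
\begin{equation}\label{graph}
\fg=\{(v,S(v)+Z):v\in\R^m,\ Z\in\fh\}
\end{equation}
for a unique linear map $S:\R^m\to\fh^\perp$. By \eqref{bracket}, $S(Zv)=[Z,S(v)]$ for $Z\in\fh$. On a simply connected domain, every tensor at $o$ annihilated by $\fh$ extends to a unique $\fg$-invariant tensor field $T$. This field is analytic, has constant norm, and satisfies
\begin{equation}\label{inv}
\n_vT=-S(v)\cdot T\quad\text{at }o.
\end{equation}
Let $\gi(j)\subset\so(m)$ be the annihilator of $\rho^j(\mu)$. The Singer invariant $k(\mu)$ is the least $j$ with $\gi(j)=\gi(j+1)$. For all $j\ge k(\mu)$, the algebra $\gi(j)$ is the isotropy of the algebra of all Killing fields.

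\subsection{Geometric models}

A geometric model is a locally homogeneous distance ball of radius $\pi$, with $|\sec|\le1$ and with injectivity radius $\pi$ at its center $o$. Pointed $\cC^r$-convergence means that each smaller closed ball about $o$ in the limit admits pointed $\cC^{r+1}$-embeddings $\phi_n$ into $\cB_{\mu_n}$ such that $\phi_n^*\hat g_{\mu_n}\to\hat g_\mu$ in $\cC^r$. To prove it, it is enough to extract from every subsequence a further one that converges to $\mu$.

\begin{theorem}[\cite{PedComp}, see also {\cite[Sec 3]{Ped}}]\label{comp}
Every $\mu\in\Hl(1)$ is represented by a geometric model, unique up to isometry. Its injectivity radius at $x$ is $\pi-d(o,x)$. A sequence of geometric models along which $|\n^j\Rm|$ is bounded for $0\le j\le k$ subconverges to a geometric model in the pointed $\cC^{k+1,\alpha}$-topology for all $\alpha<1$.
\end{theorem}

An isometry $f$ between metrics with Christoffel symbols $\Gamma$ and $\Gamma'$ satisfies
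\begin{equation}\label{iso}
\p_a\p_bf^c=\Gamma_{ab}^e\,\p_ef^c-(\Gamma'^{\,c}_{ij}\circ f)\,\p_af^i\,\p_bf^j .
\end{equation}

\begin{remark}\label{facts}
Two standard observations will be used repeatedly.

(i) Let $g_n$ be locally homogeneous metrics on $B$, with uniformly bounded curvature, converging in $\cC^1$ to a smooth metric $g$. There are neither short geodesic loops nor nearby conjugate points, so the injectivity radii are uniformly positive on compact sets. By analyticity, a germ of a $g_n$-isometry between two points of a fixed compact set extends to a ball of fixed radius. By \eqref{iso}, any sequence of such maps is bounded in $\cC^2$ and subconverges in $\cC^1$ to a local isometry of $g$.

(ii) Suppose that in two sequences of charts with the same centers the metrics converge uniformly to smooth metrics $g$ and $g'$. The transition maps then subconverge near the center to a distance preserving map, which is a smooth isometry by the Myers--Steenrod Theorem. So limits are unique up to local isometry. Together with Theorem \ref{comp}, this shows that convergence $\mu_n\to\mu$ in $\cC^0$ implies convergence in $\cC^{1,\alpha}$. It implies convergence in $\cC^\infty$ if each $|\n^j\Rm(\mu_n)|$ is bounded.
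\end{remark}

\subsection{From local to pointed convergence}

We need the usual patching argument of convergence theory (cf.\ \cite{Pet}), keeping track of the rate.

\begin{lemma}\label{glue}
Let $r\ge1$, let $\e_n\to0$, and let $K$ be a compact subset of a smooth manifold $(M,g)$. Let $\phi_n$ be $\cC^1$-embeddings of a neighborhood of $K$ into manifolds $(M_n,g_n)$ of the same dimension, with $\phi_n^*g_n\to g$ uniformly. Suppose that every point of $K$ has a neighborhood $U$ with $\cC^{r+1}$-embeddings $\psi_n:U\to M_n$ such that
\[
\|\psi_n^*g_n-g\|_{\cC^r(U)}+\sup\nolimits_U d(\psi_n,\phi_n)=O(\e_n).
\]
Then such embeddings exist on a neighborhood of $K$, and they can be chosen to agree with $\phi_n$ at a given point.
\end{lemma}

\begin{proof}
By induction over a finite cover, it suffices to merge two sequences $\psi_n$ and $\psi_n'$, defined on $U$ and $U'$, after shrinking these sets slightly. On compact subsets of $U\cap U'$ the maps $f_n=\psi_n^{-1}\circ\psi_n'$ are defined, are $O(\e_n)$-close to the identity, and have bounded differentials. By \eqref{iso} they are bounded in $\cC^{r+1}$. Both sets of symbols in \eqref{iso} are $O(\e_n)$-close in $\cC^{r-1}$ to the smooth symbols of $g$, for which the identity is a solution. Hence, on coordinate balls, $w_n=f_n-\id$ satisfies
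\[
\|\p^2w_n\|_{\cC^t}\le C\big(\e_n+\|w_n\|_{\cC^{t+1}}\big),\qquad0\le t\le r-1.
\]
The case $t=0$ and interior interpolation give $w_n=O(\e_n)$ in $\cC^2$. Iteration gives the same bound in $\cC^{r+1}$.

With a fixed cut-off function $\chi$, the map $x\mapsto\psi_n\big(\exp_x(\chi(x)\exp_x^{-1}f_n(x))\big)$ joins $\psi_n$ to $\psi'_n$ and obeys the required estimate. The merged map is an embedding on all balls of some fixed radius and is uniformly close to $\phi_n$, so it is injective. Finally, the value at the given point is corrected by composing with a diffeomorphism which is $O(\e_n)$-close to the identity in $\cC^{r+1}$.
\end{proof}

\begin{corollary}\label{local}
Let $r\ge1$ and let $g_n,g$ be metrics on $B$ representing $\mu_n,\mu\in\Hl(1)$. If $g_n\to g$ in $\cC^r$, then $\mu_n\to\mu$ in $\cC^r$.
\end{corollary}

\begin{proof}
By Theorem \ref{comp} and Remark \ref{facts}, $\mu_n\to\mu$ in $\cC^1$, say by means of maps $\phi_n$. Given $x\in\cB_\mu$, a fixed neighborhood of $0$ in $(B,g_n)$ has an isometric embedding $\iota_n$ into $\cB_{\mu_n}$ with $\iota_n(0)=\phi_n(x)$. The maps $\phi_n^{-1}\circ\iota_n$ subconverge uniformly to a smooth isometry $\iota$. Put $\psi_n=\iota_n\circ\iota^{-1}$ near $x$. Doing this for finitely many points, we can apply Lemma \ref{glue} along a subsequence of any given subsequence.
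\end{proof}

\section{Pointed convergence at integer orders}\label{integer}

\subsection{Estimates in harmonic coordinates}

The first lemma is standard elliptic theory \cite[Ch 9]{GT}.

\begin{lemma}\label{harm}
Near a point $x_0$, let $g$ be a smooth metric, and let $g_n$ be pull-backs of smooth metrics by $\cC^{2,\alpha}$-embeddings, with $\|g_n-g\|_{\cC^1}=O(\e_n)$ and $\e_n\to0$.
\begin{itemize}
\item[i)] There are a $g$-harmonic coordinate ball $B$ about $x_0$ and embeddings $\psi_n$ of $B$, with $\psi_n-\id=O(\e_n)$ in $\cC^1$, such that the metrics $\tilde g_n=\psi_n^*g_n$ are smooth, the coordinates are $\tilde g_n$-harmonic, and $\tilde g_n-g=O(\e_n)$ in $W^{1,p}$ for all $p<\infty$.
\item[ii)] Let $\e_n\le\e_n'\le1$. If $\n^j\Ric(\tilde g_n)-\n^j\Ric(g)=O(\e'_n)$ uniformly for $0\le j\le s$, then $\tilde g_n-g=O(\e_n')$ in $W^{s+2,p}_{\rm loc}(B)$ for all $p<\infty$.
\end{itemize}
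\end{lemma}

\begin{proof}
Take $g$-harmonic coordinates $x$ on a closed ball, and solve $\Delta_{g_n}y_n=0$ with $y_n=x$ on the boundary. Since $\Delta_{g_n}x=O(\e_n)$ uniformly, $y_n-x=O(\e_n)$ in $W^{2,p}$ for all $p<\infty$. Claim (i) follows with $\psi_n=y_n^{-1}$ on a smaller ball.

In harmonic coordinates one has $g^{ab}\p_a\p_bg_{ij}=-2\Ric_{ij}+Q_{ij}(g,\p g)$, with $Q$ smooth \cite{DK}. So $w_n=\tilde g_n-g$ solves
\begin{equation}\label{ell}
\tilde g_n^{ab}\p_a\p_bw_n=-2\big(\Ric(\tilde g_n)-\Ric(g)\big)+Q(\tilde g_n,\p\tilde g_n)-Q(g,\p g)-(\tilde g_n^{ab}-g^{ab})\p_a\p_bg .
\end{equation}
Suppose that $j\le s$ and $w_n=O(\e_n')$ in $W^{j+1,p}_{\rm loc}$ for all $p<\infty$. The partial derivatives of $\Ric$ of order at most $j$ are expressed through $\Ric,\dots,\n^j\Ric$ and at most $j$ derivatives of the metric. Thus the right hand side of \eqref{ell} is $O(\e_n')$ in $W^{j,p}_{\rm loc}$. The coefficients are bounded in $\cC^{j,\alpha}_{\rm loc}$, so $w_n=O(\e_n')$ in $W^{j+2,p}_{\rm loc}$. Claim (ii) follows by induction.
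\end{proof}

Homogeneity now turns integral bounds into uniform ones.

\begin{prop}\label{end}
Let $g_n,g$ be locally homogeneous metrics on $B$ with $|\sec|\le1$, for all of which the standard coordinates are harmonic. Let $s\ge0$ and $0<\alpha<1$, and suppose that
\[
\e_n:=\|g_n-g\|_{\cC^{s+1,\alpha}(B)}+\|g_n-g\|_{W^{s+2,2}(B)}\to0.
\]
Then $\|g_n-g\|_{\cC^{s+2}(K)}\to0$ for every closed ball $K\subset B$. If $s$ exceeds the Singer invariant $k$ of $g$, this norm is $O(\e_n)$.
\end{prop}

\begin{proof}
Let $x_n$ be a maximum point and $y_n$ a minimum point of $|\p^{s+2}(g_n-g)|$ on $K$. The $L^2$-bound gives
\begin{equation}\label{good}
|\p^{s+2}(g_n-g)|(y_n)=O(\e_n).
\end{equation}
Choose a local isometry $f_n$ of $g_n$ with $f_n(x_n)=y_n$. Among the local isometries $F_n$ of $g$ with $F_n(x_n)=y_n$, choose one minimizing $\delta_n:=|df_n-dF_n|(x_n)$. By Remark \ref{facts}(i), both maps are defined on a ball of fixed radius about $x_n$. By \eqref{iso}, the maps $F_n$ are bounded in every $\cC^j$.

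We have $\delta_n\to0$. Indeed, every subsequence of $(f_n)$ has a further one converging in $\cC^1$ to a local isometry $f$ of $g$. Composing $f$ with flows of Killing fields that tend to zero, we obtain isometries of $g$ which send $x_n$ to $y_n$ and converge to $f$.

Suppose now that $s>k$. The tensors $g,\Rm,\dots,\n^k\Rm$ involve at most $s+1$ derivatives of the metric, so they differ from their counterparts for $g_n$ by $O(\e_n)$. Hence the linear map $a_n=(dF_n)^{-1}df_n$ at $x_n$ moves their tuple by $O(\e_n)$. In suitable $g$-orthonormal frames this tuple does not depend on $n$. Its orbit map under $\mathsf{GL}(m)$ has constant rank, and its stabilizer has Lie algebra $\gi(k)$. Since $a_n\to I$, it follows that $a_n=\exp(Z_n)+O(\e_n)$ with $Z_n\in\gi(k)$. As $\exp(Z_n)$ is the differential of a local isometry of $g$ fixing $x_n$, we get $\delta_n=O(\e_n)$ in this case.

It remains to prove, for any $s\geq0$, that $|\p^{s+2}(g_n-g)|(x_n)=O(\e_n+\delta_n)$. Along segments issuing from $x_n$, equation \eqref{iso} is an ordinary differential equation for $(f,\p f)$. Gronwall's inequality therefore gives $f_n-F_n=O(\e_n+\delta_n)$ on a ball of fixed radius. Isometries preserve harmonic functions, so $g_n^{ab}\p_a\p_bf_n=0=g^{ab}\p_a\p_bF_n$. Thus
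\[
g_n^{ab}\p_a\p_b(f_n-F_n)=(g^{ab}-g_n^{ab})\p_a\p_bF_n=O(\e_n)\quad\text{in }\cC^{s+1,\alpha}.
\]
The interior Schauder estimates yield
\begin{equation}\label{gain}
f_n-F_n=O(\e_n+\delta_n)\quad\text{in }\cC^{s+3,\alpha}\text{ near }x_n.
\end{equation}
The $(s{+}2)$-jet of $g_n=f_n^*g_n$ at $x_n$ is a universal polynomial in the $(s{+}3)$-jet of $f_n$ at $x_n$ and the $(s{+}2)$-jet of $g_n$ at $y_n$. The same polynomial computes the jet of $g=F_n^*g$. So the required bound follows from \eqref{good} and \eqref{gain}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

We first compare the two metrics in normal coordinates. This is a quantitative form of Singer's uniqueness theorem \cite{Si}; see \cite{Ka} for a related pinching result.

\begin{lemma}\label{ode}
Let $\mu_n,\mu\in\Hl(1)$, let $s\ge k(\mu)+1$, and suppose that $\e_n:=d_s(\mu_n,\mu)\to0$. Write the geometric models as metrics $g_n,g$ in normal coordinates, using frames that realize $\e_n$. Then, on compact sets, $g_n-g=O(\e_n)$ in $\cC^1$, and $\n^j\Rm(g_n)-\n^j\Rm(g)=O(\e_n)$ uniformly for $0\le j\le s$.
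\end{lemma}

\begin{proof}
Let $\cO$ be the $\mathsf O(m)$-orbit of $\rho^s(\mu)$, and let $\Pi$ be the projection that forgets the last entry of a tuple. Since $\gi(s-1)=\gi(s)$, the restriction of $\Pi$ to the compact manifold $\cO$ is an immersion. So there are $\eta,C>0$ such that
\begin{equation}\label{imm}
|z-z'|\le C|\Pi z-\Pi z'|\quad\text{for all }z,z'\in\cO\text{ with }|z-z'|\le2\eta.
\end{equation}
Extend the frames by radial parallel transport. For a unit vector $v$, let $z_n(t)$ and $z(t)$ be the components of $(\Rm,\dots,\n^s\Rm)$ for $g_n$ and $g$ at the point $tv$. By local homogeneity, $z(t)\in\cO$, while $z_n(t)$ has distance $\e_n$ from $\cO$. Moreover,
\[
(\Pi z_n)'=v\lrcorner z_n,\qquad(\Pi z)'=v\lrcorner z,\qquad\text{where }v\lrcorner(z^0,\dots,z^s):=(v\lrcorner z^1,\dots,v\lrcorner z^s).
\]
As long as $|z_n-z|\le\eta$, inequality \eqref{imm} gives $|z_n-z|\le C(\e_n+|\Pi z_n-\Pi z|)$. Gronwall's inequality and continuity then give $|z_n(t)-z(t)|\le C\e_n$ for all $t<\pi$, uniformly in $v$.

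Let $\vartheta$, $\omega$ and $R$ be the coframe, the connection form and the curvature components of a radially parallel frame. By the structure equations, $a(t)=\vartheta_{tx}(tw)$ and $b(t)=\omega_{tx}(tw)$ solve
\[
a'=w+bx,\qquad b'=-R_{tx}(x,a),\qquad a(0)=0,\quad b(0)=0.
\]
Hence the forms $\vartheta,\omega$ of $g_n$ differ from those of $g$ by $O(\e_n)$. Since $s\ge1$, the same holds for $dR=\vartheta\lrcorner\n R-\omega\cdot R$. Differentiating the system with respect to $x$, we find that the coframes are $O(\e_n)$-close in $\cC^1$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In the frame obtained from a coordinate basis by orthonormalization, $\rho^s$ is a smooth function of the $(s{+}2)$-jet of the metric. This gives the ``if'' part and the lower bound.

Conversely, let $\e_n=d_s(\mu_n,\mu)\to0$. By Lemma \ref{ode}, both parts of Lemma \ref{harm} apply near any point of $\cB_\mu$, with $\e_n'=\e_n$. By the Sobolev embedding and Proposition \ref{end}, $\psi_n^*g_n-g=O(\e_n)$ in $\cC^{s+2}$ near that point. The maps $\psi_n$ are $O(\e_n)$-close to the identification of $\cB_\mu$ with $\cB_{\mu_n}$ given by normal coordinates. Lemma \ref{glue} completes the proof.
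\end{proof}

\begin{example}\label{ex}
It is well known that the curvature tensor does not determine a homogeneous space. Here is a pair with Singer invariant zero. Consider the metric Lie algebra $\R e_0\ltimes\R^2$ with
\[
\ad(e_0)|_{\R^2}=D=\begin{pmatrix}p+c&-b\\b&p-c\end{pmatrix}
\]
in an orthonormal basis. Its Ricci eigenvalues are $-2(p^2+c^2)$ and $-2p^2\pm2c\sqrt{p^2+b^2}$. The choices $(p^2,c^2,b^2)=(\frac14,\frac94,\frac{10}9)$ and $(\frac12,\frac32,\frac{13}6)$ both give $\{-5,-4,3\}$. So the two spaces have the same curvature tensor, and $\gi(0)=0$. Their full Killing algebras are thus the given ones. These are not isomorphic, because $\det D$ has opposite signs in the two cases. After scaling, a constant sequence shows that Theorem \ref{A} fails for $s=k(\mu)=0$.
\end{example}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is clearly necessary, so assume that it holds. A tensor field $T$ of constant norm satisfies
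\[
|\n T|^2=-\la\Delta T,T\ra\le\sqrt m\,|\n^2T|\,|T|.
\]
Apply this to $T=\n^j\Ric(\mu_n)$. Since $|\n^j\Ric(\mu_n)|$ is bounded for $j=0$ and $j=s$, it is bounded for all $0\le j\le s$.

By Remark \ref{facts}(ii), $\mu_n\to\mu$ in $\cC^{1,\alpha}$. Apply Lemma \ref{harm} near any point of $\cB_\mu$, with $\e_n'=1$. After shrinking $B$, the metrics $\tilde g_n$ are bounded in $W^{s+2,p}(B)$ for all $p<\infty$. They therefore converge to $g$ in $\cC^{s+1,\alpha}$ and weakly in $W^{s+2,2}$.

The tensor $T_n=\n^s\Ric(\tilde g_n)$ is affine in $\p^{s+2}\tilde g_n$, with coefficients depending smoothly on the lower derivatives. So $T_n$ converges weakly in $L^2(B,g)$ to $T=\n^s\Ric(g)$. The functions $|T_n|_{\tilde g_n}$ and $|T|_g$ are constant, so the hypothesis gives $\limsup\|T_n\|_{L^2}\le\|T\|_{L^2}$. Hence $T_n\to T$ strongly in $L^2$.

The right hand side of \eqref{ell} now tends to zero in $W^{s,2}$, and so $\tilde g_n\to g$ in $W^{s+2,2}_{\rm loc}$. We conclude by Proposition \ref{end} and Corollary \ref{local}.
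\end{proof}

\section{Oscillating invariant tensors}\label{osc}

\subsection{Smooth background metrics}

Let $\nu_n$ converge infinitesimally to $\mu$, with $|\sec(\mu)|<1$. Bounds on all $|\n^j\Rm|$ control all derivatives of a metric in normal coordinates \cite{Ha}. By Lemma \ref{ode}, we are therefore in the following situation.
\begin{itemize}
\item[$(*)$] The metrics $\bar g_n$ on $B$ converge smoothly to a metric $g$ representing $\mu$, and $\nu_n$ is given by $\bar g_n$ and a transitive algebra $\fg_n$ of $\bar g_n$-Killing fields.
\end{itemize}
Conversely, $(*)$ implies that $\nu_n$ converges infinitesimally to $\mu$. We write $\lambda_n=\lambda(\nu_n)$ and denote by $\bar\n$ the connection of $\bar g_n$.

\begin{lemma}\label{bern}
In the situation $(*)$, every $\fg_n$-invariant symmetric $2$-tensor $h$ satisfies
\[
|\bar\n^jh|\le C_j(1+\lambda_n)^j|h|\quad\text{for all }j\ge0.
\]
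\end{lemma}

\begin{proof}
An invariant vector field $Y$ has constant length and constant divergence. The divergence theorem on a fixed ball gives
\begin{equation}\label{div}
|\dv Y|\le C|Y|.
\end{equation}
The tensor $h'=\bar\Delta h$ is again invariant and symmetric, so
\[
|h'|^2=\dv\la\bar\n h,h'\ra-\la\bar\n h,\bar\n h'\ra\le(C\lambda_n+\lambda_n^2)\,|h|\,|h'|.
\]
By iteration, $|\bar\Delta^ih|\le C^i(1+\lambda_n)^{2i}|h|$ for all $i$. Interior elliptic estimates on a ball of radius comparable to $(1+\lambda_n)^{-1}$ give the claim at $0$, and hence everywhere.
\end{proof}

\begin{lemma}\label{smooth}
Suppose that $\mu_n\to\mu$ in $\cC^0$. After passing to a subsequence, there are data as in $(*)$ and $\fg_n$-invariant metrics $g_n$ on $B$ which represent $\mu_n$ and converge uniformly to $g$.
\end{lemma}

\begin{proof}
Put $\fg_n=\fg_{\mu_n}$. Let $g_n(t)$ be the invariant Ricci flow starting at $\mu_n$, which solves an ordinary differential equation for an inner product. The norms $u_j=|\n^j\Rm|$ are constant in space, so their evolution inequalities read
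\[
(u_j^2)'\le-2u_{j+1}^2+C_j\sum_{i=0}^ju_iu_{j-i}u_j .
\]
As in \cite{Shi}, it follows that the flows exist on a common interval $[0,\tau]$, with $u_j\le C_jt^{-j/2}$.

Let $B$ be a ball of fixed small radius in normal coordinates for $g_n(\tau)$. It exists by Theorem \ref{comp} and scaling. Regard all the $g_n(t)$ as invariant metrics on $B$. They are uniformly equivalent and uniformly Lipschitz in $t\in[0,\tau]$. By the above bounds, they subconverge smoothly on $B\times(0,\tau]$ to metrics $g(t)$, see \cite{Ha}.

For $x\in B$, flows of $\fg_n$ give maps which take $0$ to $x$ and preserve all the $g_n(t)$. By Remark \ref{facts}(i), a limit of these maps takes $0$ to $x$ and preserves all the $g(t)$. Evaluation at $0$ is therefore injective on the linear span of the $g(t)$, and this span is a finite dimensional space of smooth tensor fields. Hence $g(t)$ converges \emph{smoothly} as $t\to0$ to a locally homogeneous metric $g$.

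By the Lipschitz bound, $g_n:=g_n(0)$ converges uniformly to $g$. So $g$ represents $\mu$, by Remark \ref{facts}(ii). Finally, take $\bar g_n=g_n(t_n)$ with $t_n\to0$ slowly enough.
\end{proof}

\subsection{Invariant tensors on Euclidean space}

Let $\mathcal L$ be the linearization of $\Ric$ at the Euclidean metric. The first part of the next proof recalls the classical structure of transitive groups of Euclidean motions (cf.\ \cite[Thm 1.5]{Mi} for the simply transitive case).

\begin{lemma}\label{flat}
Let $h$ be a smooth non-constant symmetric $2$-tensor on $\R^m$, invariant under a transitive group of Euclidean motions. Then $\mathcal Lh$ or $\mathcal L(h^2)$ is a non-constant trigonometric polynomial.
\end{lemma}

\begin{proof}
The motions preserving $h$ form a closed transitive group. Write its Lie algebra $\fg$ as in \eqref{graph}. Put $W=\ker S$ and $U=W^\perp$, and let $\fk=\fh\oplus S(U)$ be the image of $\fg$ in $\so(m)$. Since $W$ is the ideal of translations in $\fg$, both $W$ and $U$ are $\fk$-invariant. The map $c:\fk\to U$, $c(Z+S(u))=u$, is a surjective cocycle by \eqref{bracket}.

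Let $U'\subset U$ be the sum of the non-trivial irreducible submodules. The Casimir operator of $\fk$ is invertible on $U'$, so the $U'$-component of $c$ has the form $A\mapsto Aq$ with $q\in U'$. Its image is orthogonal to $q$, so surjectivity forces $q=0$ and $U'=0$. Thus $\fk U=0$ and $[\fk,\fk]\subset\ker c=\fh$. Being orthogonal to $[\fk,\fk]$, the space $S(U)$ is central in $\fk$. Invariance now gives $h(w+u)=\exp(-S(u))\cdot h(0)$ for $w\in W$, $u\in U$. So $h$ is a finite sum $\sum_\zeta e^{i\la\zeta,x\ra}a_\zeta$.

Choose $\zeta\ne0$ of maximal length with $a:=a_\zeta\ne0$. The coefficient of $h^2$ at $2\zeta$ is $a^2$. The traces of $h$ and $h^2$ are constant, so $\Tr a=\Tr a^2=0$. For a traceless symmetric matrix $b$,
\[
2\mathcal L(e^{i\la\zeta,x\ra}b)=e^{i\la\zeta,x\ra}\big(|\zeta|^2b-\zeta\otimes b\zeta-b\zeta\otimes\zeta\big).
\]
If both $\mathcal Lh$ and $\mathcal L(h^2)$ were constant, the bilinear forms $a$ and $a^2$ would therefore vanish on $\zeta^\perp\times\zeta^\perp$. The first condition and $\Tr a=0$ give $a=\zeta\otimes\eta+\eta\otimes\zeta$ with $0\ne\eta\in\zeta^\perp\otimes\mathbb C$. But then $a^2$ restricts to $|\zeta|^2\eta\otimes\eta\ne0$ on $\zeta^\perp$, a contradiction.
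\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}[Proof of Theorem \ref{C}]
(a) Suppose that $\mu_n\to\mu$ in $\cC^0$ but not in $\cC^\infty$. By Remark \ref{facts}(ii), we may assume that $|\n^j\Rm(\mu_n)|\to\infty$ for some $j$. Apply Lemma \ref{smooth}. Since $\mu$ is not resonant, $(\lambda_n)$ is bounded. By Lemma \ref{bern} with $h=g_n$, all derivatives of $g_n$ are locally bounded. This is a contradiction.

(b) Take data as in $(*)$ with $\lambda_n\to\infty$ and $\bar g_n(0)$ Euclidean. Choose invariant symmetric tensors $h_n$ with $|h_n|=1$ and $|\bar\n h_n|=\lambda_n$. After shrinking $B$, Lemma \ref{bern} and interpolation give
\begin{equation}\label{hn}
\|h_n\|_{\cC^r(B)}\le C_r\lambda_n^r\quad\text{for every real }r\ge0.
\end{equation}
Pass to a subsequence along which the matrix functions $x\mapsto h_n(x/\lambda_n)$ converge in $\cC^\infty_{\rm loc}(\R^m)$. The limit $h$ satisfies $|\p h(0)|=1$. Given $y\in\R^m$, choose local isometries $f_n$ of $\bar g_n$ which preserve $h_n$ and take $0$ to $y/\lambda_n$. By Remark \ref{facts}(i), the maps $\lambda_nf_n(\,\cdot\,/\lambda_n)$ subconverge to a Euclidean motion which preserves $h$ and takes $0$ to $y$. So Lemma \ref{flat} applies. Replacing $h_n$ by its square with respect to $\bar g_n$ if necessary, we may assume that \eqref{hn} holds and that $\mathcal Lh$ is a non-constant trigonometric polynomial.

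Consider the $\fg_n$-invariant metrics
\[
g_n=\bar g_n+t_nh_n,\qquad0<t_n\le c\lambda_n^{-2}.
\]
If $c>0$ is small, then \eqref{hn} and $|\sec(\mu)|<1$ show that they define elements $\mu_n\in\Hl(1)$. By \eqref{hn} and Corollary \ref{local}, if $r\ge1$ and $t_n\lambda_n^r\to0$, then $\mu_n\to\mu$ in $\cC^r$. We claim that, for $r\ge2$, the converse holds along any subsequence.

Write $r=k+2+\alpha$ with $k\geq0$ an integer and $0\le\alpha<1$, and put $T_n=\n^k\Ric(g_n)$. Choose $x\in\R^m$ such that
\[
V:=\p^k\mathcal Lh(x)-\p^k\mathcal Lh(0)\ne0.
\]
Let $E_n$ be the $g_n$-parallel translate of $T_n(x/\lambda_n)$ along the segment to $0$, minus $T_n(0)$. Suppose that $\mu_n\to\mu$ in $\cC^r$. In charts realizing this convergence, $T_n$ converges in $\cC^\alpha$ to a smooth tensor, and the Christoffel symbols are bounded. The segment has length $O(\lambda_n^{-1})$. Hence $|T_n|$ is bounded and
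\[
|E_n|=o(\lambda_n^{-\alpha})+O(\lambda_n^{-1})=o(\lambda_n^{-\alpha}).
\]
In the original coordinates the Christoffel symbols of $g_n$ are bounded as well. By \eqref{hn}, the difference $T_n-\bar\n^k\Ric(\bar g_n)$ equals its linear term of top order in $t_nh_n$, up to $O(t_n\lambda_n^{k+1}+t_n^2\lambda_n^{k+2})$. Therefore
\[
E_n=t_n\lambda_n^{k+2}\big(V+o(1)\big)+O(\lambda_n^{-1}).
\]
Comparing the two formulas gives $t_n\lambda_n^r\to0$, as claimed. The required sequences are now obtained from $t_n=c\lambda_n^{-r}/\log\lambda_n$ and $t_n=c\lambda_n^{-r}$, respectively.

The last assertion of the theorem follows from (a), (b) and Theorem \ref{A}.
\end{proof}

\section{The geometry of resonant spaces}\label{res}

\subsection{Proof of Theorem \ref{D}}

\begin{proof}[Proof of Theorem \ref{D}]
After scaling, take data as in $(*)$ with $\lambda_n\to\infty$ and $\bar g_n(0)$ Euclidean. Describe $\fg_n$ by $\fh_n$ and $S_n$ as in \eqref{graph}. By \eqref{inv}, $|S_n|\to\infty$. Choose orthonormal bases $(u_n^i)$ of $\R^m$ such that the $S_n(u_n^i)$ are mutually orthogonal, with lengths $\ell_n^1\ge\dots\ge\ell_n^m$. Passing to a subsequence, we may assume that the bases converge, that $\fh_n\to\fh'$, and that for some $d\ge1$:
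\begin{itemize}
\item for $i\le d$, we have $\ell_n^i\to\infty$ and $A_n^i:=S_n(u_n^i)/\ell_n^i\to A^i$;
\item for $i>d$, the elements $S_n(u_n^i)$ converge.
\end{itemize}
For $i\le d$ put $X_n^i=(u_n^i/\ell_n^i,A_n^i)\in\fg_n$. Let $U_n$ be the span of $u_n^1,\dots,u_n^d$, let $U=\lim U_n$, and let $\ft$ be the span of $A^1,\dots,A^d$. Then $\fg_n$ converges to an algebra $\fg'$ of Killing fields of $g$. Its isotropy at $0$ is the orthogonal sum $\fk=\fh'\oplus\ft$, and the tangent space of its orbit through $0$ is $U^\perp$.

\smallskip
\emph{Step 1: $\fk U=0$, and $\ft$ is central in $\fk$.}
Any point of $B$ is the image of $0$ under a local isometry of $\bar g_n$ normalizing $\fg_n$. Passing to the limit, we see that all orbits of $\fg'$ have the same dimension. The isotropy algebra therefore acts trivially on the normal space of the orbit, that is, $\fk U=0$.

Every $(w,A')\in\fg_n$ satisfies $\la A',A_n^k\ra=\ell_n^k\la w,u_n^k\ra$ for $k\le d$. Apply this to $[X_n^i,X_n^j]$ with $i,j\le k$. By \eqref{bracket} and $\fk U=0$,
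\[
\la[A^i,A^j],A^k\ra=\lim_{n\to\infty}\Big\la\frac{\ell_n^k}{\ell_n^j}A_n^iu_n^j-\frac{\ell_n^k}{\ell_n^i}A_n^ju_n^i,\ u_n^k\Big\ra=0.
\]
In the same way $\la[Z,A^j],A^k\ra=0$ for $Z\in\fh'$ and $j\le k$. Also $[\fh',\fh']\subset\fh'\perp\ft$. The form $\la[\cdot,\cdot],\cdot\ra$ is alternating, so $[\fk,\ft]=0$.

\smallskip
\emph{Step 2: $\fh_nU_n=0$ for large $n$.}
Let $H_n\subset\mathsf{SO}(m)$ be the closure of the connected group with Lie algebra $\fh_n$. Since $S_n$ is $H_n$-equivariant, $H_n$ preserves $U_n$ and $S_n(U_n)$. We may assume that $H_n$ converges in the Hausdorff sense to a compact connected group $H$. This group normalizes the abelian algebra $\ft=\lim S_n(U_n)$, and hence the torus $\overline{\exp\ft}$. Being connected, it centralizes $\ft$. So all elements of $H_n$ act on $S_n(U_n)$ within $o(1)$ of the identity. As $\mathsf O(d)$ has no small subgroups, they act trivially on $S_n(U_n)$, and therefore on $U_n$.

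\smallskip
\emph{Step 3: there are $\fg_n$-invariant $1$-forms $\xi_n$ with $|\xi_n|\to\infty$ and $|d\xi_n|\le C$.}
The operators $L_n=\ad(X_n^1)$ on $\fg_n$ converge to $L=\ad(0,A^1)$ on $\fg'$. The operator $L$ is skew-symmetric and, by Step 1, vanishes on $\fk$. It is not zero, because $A^1\neq0$ annihilates $U$ and so acts non-trivially on $U^\perp$. By Step 2, $L_n\fh_n=0$. The map induced by $L_n$ on $\fg_n/\fh_n=\R^m$ is
\[
N_nw=A_n^1w-S_n(w)u_n^1/\ell_n^1 .
\]
All limit points of $S_n(w)/\ell_n^1$ lie in $\ft$, so $N_n\to A^1$ by Step 1.

Let $\Sigma\subset i\R$ be the spectrum of $L$. Let $\varphi$ be the locally constant function which equals $\sigma$ on a small disc about each $\sigma\in\Sigma$. Let $\chi$ equal $0$ on the disc about $0$ and $1$ on the other discs. By holomorphic functional calculus, define the real operators
\[
D_n=\varphi(L_n),\qquad P_n=\chi(L_n).
\]
Then $D_n\to L$, $D_nP_n=D_n$ and $D_n\fh_n=0$. If the discs are small enough, $\varphi(a+b)=\varphi(a)+\varphi(b)$ whenever $a$, $b$ and $a+b$ are eigenvalues of $L_n$. The generalized eigenspaces of $L_n$ grade $\fg_n\otimes\mathbb C$, so $D_n$ is a derivation.

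Write $Y_v=(v,S_n(v))$. The spaces $P_n\fg_n$ converge to $L\fg'$, which meets $\fk$ trivially. So the norm of an element of $P_n\fg_n$ is bounded by a fixed multiple of the norm of its $\R^m$-component. For $P_nY_v$ this component is $\chi(N_n)v$, and $\chi(N_n)$ converges. Thus
\begin{equation}\label{PY}
|P_nY_v|\le C|v|.
\end{equation}

Consider the uniformly bounded linear forms $\tau_n(Y)=\Tr(D_n\circ\ad Y)$ on $\fg_n$. Let $\kappa_n$ be the Killing form of $\fg_n$, which is also uniformly bounded. Since $D_n$ is a derivation,
\begin{equation}\label{tau}
\tau_n([Y,Y'])=\kappa_n(D_nY,Y')=-\kappa_n(P_nY,D_nP_nY').
\end{equation}
Set $\xi_n(v)=\tau_n(Y_v)$. By \eqref{tau} and $D_n\fh_n=0$, this covector is $\fh_n$-invariant, so it defines an invariant $1$-form. We have $|\xi_n|\to\infty$, because
\[
\xi_n(u_n^1)/\ell_n^1=\Tr(D_nL_n)\to\Tr(L^2)<0.
\]
By invariance, $d\xi_n(Y,Y')=\xi_n([Y,Y'])$ for Killing fields $Y,Y'\in\fg_n$. Hence
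\[
d\xi_n(v,w)=\tau_n([Y_v,Y_w])-\tau_n(0,Z_{v,w}),
\]
where $Z_{v,w}$ is the $\fh_n$-component of $[S_n(v),S_n(w)]+\Rm(\bar g_n)(v,w)$. The first term is bounded by \eqref{PY} and \eqref{tau}. For $Z\in\fh_n$,
\[
\la[S_n(v),S_n(w)],Z\ra=\la S_n(Zv),S_n(w)\ra .
\]
By Step 2, $Zv$ lies in $U_n^\perp$, where $S_n^*S_n$ is uniformly bounded. So the second term is bounded too.

\smallskip
\emph{Step 4: passage to the limit.}
The unit forms $\xi_n/|\xi_n|$ have differentials tending uniformly to zero. Their divergences are constants, which are bounded by \eqref{div}. By the $L^p$-estimates for $d+d^*$, these forms are bounded in $W^{1,p}_{\rm loc}$ for all $p<\infty$. So they subconverge locally uniformly to a closed unit form $\xi$ of constant divergence, which is analytic by elliptic regularity. The form $\xi$ is invariant under $\fg'$, which contains $(0,A^1)$. By Remark \ref{facts}(i), it is also preserved by local isometries taking $0$ to any given point of $B$.
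\end{proof}

\subsection{Proof of Corollary \ref{E}}

\begin{proof}[Proof of Corollary \ref{E}]
We begin with (b). Suppose that the space is resonant, and take $\xi$ from Theorem \ref{D}. That theorem directly excludes trivial isotropy. Since $\xi$ is closed and has constant length and divergence, Bochner's formula gives $\Ric(\xi,\xi)=-|\n\xi|^2$. If $\Ric\ge0$, then $\xi$ is parallel and yields a local Euclidean factor. On a compact simply connected homogeneous manifold, local isometries extend globally. Those preserving the germ of $\xi$ continue it analytically along every path, by steps of a fixed length. This gives a global closed $1$-form without zeros, which is impossible.

For the examples in (a) and (c) we use the following remark. If $\fg_\nu$ has trivial isotropy, every symmetric form at $o$ extends to an invariant tensor. As $\so(m)$ acts faithfully on symmetric forms, \eqref{inv} gives $\lambda(\nu)\ge c(m)|S|$ with $c(m)>0$. By \eqref{bracket}, $|S|$ controls the structure constants in an orthonormal basis. So every infinitesimal limit of metric Lie groups with unbounded structure constants is resonant.

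For (c), let $\fs=\mathfrak a+\mathfrak n$ be the metric Iwasawa algebra of the symmetric space. If the isometry algebra is not split, some non-zero element $Z$ of the isotropy algebra centralizes $\mathfrak a$, and hence normalizes $\mathfrak n$. Let $\beta\ne0$ be a linear form on $\fs$ vanishing on $\mathfrak n$. The subalgebras $\{v+n\beta(v)Z:v\in\fs\}$ are modifications of $\fs$ in the sense of \cite{GW}. They are simply transitive on the same space, and their structure constants are unbounded as $n\to\infty$. So the space is resonant. The claim on products holds because taking a product does not decrease the frequency.

Finally, we prove (a). The space $\R H^3$ is resonant by (c). For $\kappa\in\{-1,0,1\}$, consider the brackets
\[
[e_0,e_1]=ne_2,\qquad[e_2,e_0]=ne_1,\qquad[e_1,e_2]=\tfrac\kappa n\,e_0
\]
in an orthonormal basis. They give the standard homogeneous fibrations over the surface of curvature $\kappa$, with bundle curvature $\kappa/2n$ (cf.\ \cite[Sec 4]{Ped} and \cite[Ex 9.1]{BL}). These converge infinitesimally to $\R H^2\times\R$, $\R^3$ and $S^2\times\R$, respectively. So all four listed spaces are resonant.

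Conversely, let $\mu$ be resonant, with $m\le3$. A non-zero element of $\so(m)$ annihilates both $\xi$ and $\n\xi$ at the origin. This forces $m=3$. Since $\n\xi$ is symmetric and has $\xi$ in its kernel, it also forces $\n\xi=c\,(g-\xi\otimes\xi)$, and $c$ is constant by homogeneity. Locally, then, $g=dt^2+e^{2ct}g_0$ for a surface metric $g_0$. The scalar curvature $e^{-2ct}\operatorname{scal}(g_0)-6c^2$ is constant. So either $c=0$ and $g_0$ has constant curvature, or $c\ne0$ and $g_0$ is flat. These are the four listed geometries.
\end{proof}

\end{document}
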